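\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Dunkl transform with complex multiplicities]
{A Plancherel theorem for the Dunkl transform with complex multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10; Secondary 33C52, 42C15, 47B40}
\keywords{Dunkl transform, complex multiplicity, Riesz basis, Calogero--Moser operator, Heckman--Opdam polynomials}

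\begin{document}

\begin{abstract}
We prove that the Dunkl transform of a finite reflection group is an isomorphism of
$L^2(|w_k|\,dx)$ for every complex multiplicity $k$ whose weight $w_k$ is locally integrable.
No condition is placed on the size or the sign of the imaginary part of $k$.
The main step shows that the Dunkl spherical harmonics form a Riesz decomposition.
It uses an energy estimate for the wave equation on the sphere and induction on the rank.
As consequences, the associated Calogero--Moser operators with complex coupling are similar
to self-adjoint operators, and the normalized Heckman--Opdam polynomials form a Riesz basis
whenever $\Re k\geq0$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:1}

For a real order $\nu>-1$, the Hankel transform
$$
 \varphi\longmapsto\int_0^\infty\sqrt{rs}\,J_\nu(rs)\varphi(r)\,dr
$$
is unitary on $L^2(0,\infty)$ and diagonalizes a self-adjoint realization of
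\begin{equation}\label{e:bessel}
 -\frac{d^2}{dr^2}+\frac{\nu^2-1/4}{r^2}.
\end{equation}
Unitarity is lost when $\nu$ is not real, but boundedness survives.
Indeed, the Mellin transform reduces the Hankel transform to multiplication by a quotient
of two gamma functions, and this quotient is bounded if $\Re\nu>-1$.
Thus \eqref{e:bessel} remains similar to a self-adjoint operator.
This family of operators was studied by Bruneau, Derezi\'nski and Georgescu \cite{BDG}
and by Derezi\'nski and Richard \cite{DR}.

Dunkl \cite{D89,D92} extended the Hankel transform to finite reflection groups, with a
multiplicity function $k$ in the role of the order.
De Jeu \cite{dJ} developed the theory for complex $k$ with $\Re k\geq0$.
In that range he proved that the kernel is bounded, that the transform is an automorphism
of the Schwartz space, and that the inversion formula holds.
The Plancherel theorems of \cite{D92,dJ}, however, require $k$ to be real.
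They rest on the skew-symmetry of the Dunkl operators with respect to a positive measure.
To our knowledge, it has remained open whether the transform is bounded on $L^2$ for
nonreal $k$, except for products of rank-one groups, where it splits into Hankel transforms.

We answer this question for every finite reflection group.
Let $V$ be a Euclidean space of dimension $N\geq1$, and extend its inner product bilinearly
to the complexification $V_\C$. Let $R\subset V$ be a reduced root system, normalized by
$|\alpha|^2=2$. It need not span $V$ and may be empty.
Write $R_+$ for a set of positive roots and $G$ for the group generated by the reflections
$\sigma_\alpha x=x-\ip\alpha x\alpha$.
For a $G$-invariant function $k:R\to\C$, put
$$
 w_k(x)=\prod_{\alpha\in R_+}|\ip\alpha x|^{2k(\alpha)},\qquad
 \gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad \lambda=\gamma+\frac{N-2}2 .
$$
We call $k$ \emph{admissible} if $w_k$ is locally integrable.
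Every $k$ with $\Re k\geq0$ is admissible, and in rank one the condition is $\Re k>-1/2$.
The Dunkl operators are
$$
 T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}k(\alpha)\ip\alpha\xi
 \frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x},\qquad \xi\in V .
$$
They commute. In orthonormal coordinates, the Dunkl Laplacian $\Delta_k=\sum_jT_j^2$ is
\begin{equation}\label{e:lap}
 \Delta_kf=\Delta f+2\sum_{\alpha\in R_+}k(\alpha)
 \left(\frac{\ip\alpha{\nabla f}}{\ip\alpha x}-\frac{f-f\circ\sigma_\alpha}{\ip\alpha x^2}\right).
\end{equation}
The Dunkl kernel $E_k(\cdot,y)$ is the entire solution of $T_\xi E=\ip\xi yE$, $\xi\in V$,
with value $1$ at the origin. The Dunkl transform is
\begin{equation}\label{e:F}
 \F_kf(y)=\frac1{c_k}\int_Vf(x)E_k(x,-iy)w_k(x)\,dx,\qquad
 c_k=\int_Ve^{-|x|^2/2}w_k(x)\,dx .
\end{equation}
Section~\ref{sec:2} shows that the kernel exists and that $c_k\neq0$ for every admissible $k$.
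Norms are taken with respect to the modulus of the weight. Thus, with $S$ the unit sphere of $V$,
$$
 \|f\|_V^2=\int_V|f|^2|w_k|\,dx,\qquad \|f\|_S^2=\int_S|f|^2|w_k|\,d\omega .
$$

\begin{theorem}\label{t:main}
Let $k$ be admissible. There is a constant $C>0$ such that
\begin{equation}\label{e:pl}
 C^{-1}\|f\|_V\leq\|\F_kf\|_V\leq C\|f\|_V
\end{equation}
for all compactly supported $f\in L^2(V,|w_k|\,dx)$.
The continuous extension of $\F_k$ is an isomorphism of this space, and $\F_k^2f(x)=f(-x)$.
Its operator norm satisfies
\begin{equation}\label{e:norm}
 \|\F_k\|\geq e^{\pi|\Im\gamma|/2},
\end{equation}
with equality if $\Re k\geq1/2$ and $\Im k$ does not change sign on $R$.
\end{theorem}

Admissibility is the weakest condition under which \eqref{e:F} converges absolutely on all test functions.
By \eqref{e:norm}, an equivalence of norms is all that can be expected in general.

The difficulty is visible after multiplication by $w_{k/2}$, which maps $L^2(|w_k|\,dx)$
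isometrically onto $L^2(dx)$. Away from the reflecting hyperplanes, it carries $-\Delta_k$
to the Calogero--Moser operator with exchange terms
\begin{equation}\label{e:cm}
 -\Delta+2\sum_{\alpha\in R_+}\frac{k(\alpha)\bigl(k(\alpha)-\sigma_\alpha\bigr)}{\ip\alpha x^2};
\end{equation}
see \cite{Ro}. The nonreal part of this potential has the same homogeneity as the Laplacian,
so it does not become small at any frequency. Kato's theory of smooth perturbations \cite{K}
gives similarity only under a smallness condition.
Nor does separation of variables remove the problem, since the singular hyperplanes meet $S$
as soon as $N\geq2$.

We therefore study the sphere first. Let $\mathcal P_\ell$ be the space of homogeneous
polynomials of degree $\ell$, and let $\mathcal H_\ell=\mathcal P_\ell\cap\ker\Delta_k$.
By Lemma~\ref{l:harm}, every polynomial on $S$ is in a unique way a finite sum
$f=\sum_\ell f_\ell$ with $f_\ell\in\mathcal H_\ell$.
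Dunkl \cite{D88} proved that this sum is orthogonal when $k\geq0$.
For complex $k$ we obtain the following substitute.

\begin{theorem}\label{t:sphere}
Let $k$ be admissible. There is a constant $C>0$ such that every polynomial $f$ on $S$ satisfies
\begin{equation}\label{e:riesz}
 C^{-1}\|f\|_S^2\leq\sum_{\ell\geq0}\|f_\ell\|_S^2\leq C\|f\|_S^2 .
\end{equation}
\end{theorem}

The proof is by induction on the rank. If $R$ spans $V$, the roots orthogonal to a point of $S$
form a root system of smaller rank. Near that point, the spherical Dunkl Laplacian is conjugate
to that of the smaller system, up to a bounded operator.
Reduction to stabilizers is a familiar device in the algebraic theory of Dunkl operators; see \cite{BE}.
Here the induction hypothesis gives each local model an equivalent Hilbert norm in which
its harmonics are orthogonal. We add the wave energies defined by these norms, and
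Gronwall's inequality gives
\begin{equation}\label{e:wave}
 \Bigl\|\sum_\ell\cos\bigl((\ell+\lambda)t\bigr)f_\ell\Bigr\|_S\leq Ce^{C|t|}\|f\|_S .
\end{equation}
The frequencies lie in two arithmetic progressions. Hence a bounded interval of times suffices
to recover \eqref{e:riesz}, and the exponential growth does no harm.
This is why $\Im k$ need not be small.
Directions fixed by $G$ are added by means of a uniform estimate for Gegenbauer polynomials of complex order.

Let $\mathcal D$ be the span of the functions $p(x)e^{-s|x|^2/2}$, where $p$ is a polynomial and $s>0$.

\begin{corollary}\label{c:sim}
Let $k$ be admissible. For every polynomial $q$, the closure of $q(-iT_1,\ldots,-iT_N)$ on
$\mathcal D$ is $\F_k^{-1}q\F_k$, where $q$ acts by multiplication.
In particular, the closure of $-\Delta_k$ is similar to a nonnegative self-adjoint operator, and
$$
 \sup_{t\in\R}\|e^{it\Delta_k}f\|_V\leq C\|f\|_V .
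$$
If $\Re k\geq0$ and $1\leq p\leq2$, then $\F_k$ is bounded from $L^p(|w_k|\,dx)$ to $L^{p'}(|w_k|\,dx)$.
\end{corollary}

We next turn to the compact trigonometric theory, for which the Dunkl transform is the local model.
Let $\Sigma$ be a reduced crystallographic root system spanning $V$, with weight lattice $P$
and coroot lattice $Q^\vee$. Let $k$ be a multiplicity on $\Sigma$ with $\Re k\geq0$.
On $\T=V/2\pi Q^\vee$, set
$$
 \delta_k(x)=\prod_{\alpha\in\Sigma_+}\Bigl|2\sin\frac{\ip\alpha x}2\Bigr|^{2k(\alpha)},\qquad
 \|f\|_\T^2=\int_\T|f|^2|\delta_k|\,dx .
$$
Denote by $\Phi_\mu$, $\mu\in P$, the nonsymmetric Heckman--Opdam polynomials, whose definition
is recalled in Section~\ref{sec:6}. Opdam \cite{O95} proved that they are orthogonal when $k\geq0$.

\begin{theorem}\label{t:torus}
If $\Re k\geq0$, there is a constant $C>0$ such that, for all finite sums,
$$
 C^{-1}\sum_\mu|a_\mu|^2\|\Phi_\mu\|_\T^2\leq\Bigl\|\sum_\mu a_\mu\Phi_\mu\Bigr\|_\T^2
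 \leq C\sum_\mu|a_\mu|^2\|\Phi_\mu\|_\T^2 .
$$
Thus the functions $\Phi_\mu/\|\Phi_\mu\|_\T$ form a Riesz basis of $L^2(\T,|\delta_k|\,dx)$.
\end{theorem}

In type $A$ these are the nonsymmetric Jack polynomials with a complex parameter.
We do not treat the noncompact trigonometric transform.

Section~\ref{sec:2} collects the algebraic facts for complex $k$ and two Hilbert space lemmas.
Gegenbauer expansions are the subject of Section~\ref{sec:3}, and the wave equation argument
for Theorem~\ref{t:sphere} occupies Section~\ref{sec:4}.
Theorem~\ref{t:main} and Corollary~\ref{c:sim} are deduced in Section~\ref{sec:5}, and
Theorem~\ref{t:torus} in Section~\ref{sec:6}.
Appendix~\ref{sec:a} gives the direct estimate that yields equality in \eqref{e:norm}.
Constants may depend on $V$, the root system and $k$, and $A\simeq B$ means $C^{-1}B\leq A\leq CB$.

\section{Dunkl harmonics and the Dunkl kernel}\label{sec:2}

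Several identities known for $k\geq0$ persist for admissible $k$, provided that they are
written without complex conjugation. We record them here.

Fix an admissible $k$. Polar coordinates show that $w_k$ is integrable on $S$ and that
\begin{equation}\label{e:lambda}
 \Re\lambda>-1 .
\end{equation}
Let $\Omega$ be the set of multiplicities $k'$ with $\Re k'\geq\Re k$ on $R$.
For $k'$ in a compact subset of $\Omega$, we have $|w_{k'}(x)|\leq C(1+|x|)^C|w_k(x)|$.
Hence every $k'\in\Omega$ is admissible, and the integrals against $w_{k'}$ used below are
continuous on $\Omega$ and holomorphic in its interior.
An identity between them which holds for all real $k'\geq0$ in $\Omega$ therefore holds at $k$.
We refer to this argument as \emph{continuation in $k$}.

\subsection{Harmonic polynomials}

In polar coordinates,
\begin{equation}\label{e:polar}
 \Delta_k=\partial_r^2+\frac{2\lambda+1}r\partial_r-\frac1{r^2}L ,
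\end{equation}
where $-L$ is given by \eqref{e:lap} with the Laplacian and the gradient of $S$.
By Taylor's formula, the expression in parentheses in \eqref{e:lap} equals
$\int_0^1(1-t)\partial_\alpha^2f(x-t\ip\alpha x\alpha)\,dt$.
Using this near the hyperplanes, we see that $L$ is bounded from $C^2(S)$ to $C(S)$ and
preserves smoothness on $G$-invariant open subsets of $S$. By \eqref{e:polar},
\begin{equation}\label{e:eig}
 LY=\ell(\ell+2\lambda)Y,\qquad
 \Delta_k(|x|^{2j}Y)=4j(j+\ell+\lambda)|x|^{2j-2}Y,\qquad Y\in\mathcal H_\ell .
\end{equation}
We also use the standard relation
\begin{equation}\label{e:comm}
 \Delta_k(x_jf)=x_j\Delta_kf+2T_jf .
\end{equation}

Put $B(f,g)=\int_Sfg\,w_k\,d\omega$. Since polynomials are dense in $L^2(S,|w_k|\,d\omega)$,
\begin{equation}\label{e:dual}
 \|f\|_S=\sup\{|B(f,g)|:\ g\text{ a polynomial},\ \|g\|_S\leq1\}.
\end{equation}

\begin{lemma}\label{l:harm}
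For every $n$, $\mathcal P_n=\bigoplus_{0\leq j\leq n/2}|x|^{2j}\mathcal H_{n-2j}$.
The space of polynomials on $S$ is the direct sum of the $\mathcal H_\ell$, and on $S$
\begin{equation}\label{e:band}
 x_j\mathcal H_\ell\subset\mathcal H_{\ell+1}+\mathcal H_{\ell-1},\qquad
 B(\mathcal H_\ell,\mathcal H_m)=0\quad(\ell\neq m).
\end{equation}
\end{lemma}

\begin{proof}
Suppose the decomposition holds in degree $n-2$. By \eqref{e:lambda} and \eqref{e:eig},
$\Delta_k$ maps $|x|^2\mathcal P_{n-2}$ bijectively onto $\mathcal P_{n-2}$.
Hence $\mathcal P_n=\mathcal H_n\oplus|x|^2\mathcal P_{n-2}$.
If a sum of harmonics vanishes on $S$, we separate even and odd degrees and make each part
homogeneous with powers of $|x|^2$. Each term then vanishes, so the sum on $S$ is direct.

For $Y\in\mathcal H_\ell$, \eqref{e:comm} gives $\Delta_k^2(x_jY)=2T_j\Delta_kY=0$.
By \eqref{e:eig}, only the first two summands occur in the decomposition of $x_jY$.

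For $k\geq0$, the orthogonality theorem of \cite{D88} implies $B(Lf,g)=B(f,Lg)$ for all
polynomials $f,g$. Continuation in $k$, with $f$ and $g$ fixed, extends this identity to admissible $k$.
Thus $(\ell-m)(\ell+m+2\lambda)B(Y,Y')=0$ for $Y\in\mathcal H_\ell$ and $Y'\in\mathcal H_m$.
If $\ell\neq m$ and $\ell+m$ is even, the scalar factor is nonzero by \eqref{e:lambda}.
If $\ell+m$ is odd, then $B(Y,Y')=0$ because $w_k$ is even.
\end{proof}

\subsection{The transform of Gaussians}

A multiplicity is called \emph{regular} if no nonzero homogeneous polynomial of positive degree
is annihilated by all $T_\xi$. The regular multiplicities form an open set.
On this set $E_k(x,y)$ exists, is holomorphic in $(k,x,y)$, and satisfies
$E_k(x,y)=E_k(y,x)$ and $E_k(zx,y)=E_k(x,zy)$ for $z\in\C$; see \cite{O93,DJO,Ro}.

\begin{lemma}\label{l:gauss}
Every admissible $k$ is regular, $c_k\neq0$, and
\begin{equation}\label{e:growth}
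 |E_k(x,y)|\leq Ce^{2|x||y|},\qquad x\in V,\quad y\in V_\C .
\end{equation}
For every polynomial $p$,
\begin{equation}\label{e:hecke}
 \F_k\bigl(pe^{-|\cdot|^2/2}\bigr)(y)=e^{-|y|^2/2}\bigl(e^{\Delta_k/2}p\bigr)(-iy).
\end{equation}
In particular, for $Y\in\mathcal H_\ell$ and $s>0$,
\begin{equation}\label{e:hecke2}
 \F_k\bigl(Ye^{-s|\cdot|^2/2}\bigr)(y)=(-i)^\ell s^{-\ell-\lambda-1}Y(y)e^{-|y|^2/(2s)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\mathcal P_n$, $n\geq1$, be annihilated by all $T_\xi$.
Then $p\in\mathcal H_n$, and $x_jp\in\mathcal H_{n+1}$ by \eqref{e:comm}.
For $q\in\mathcal P_{n-1}$, Lemma~\ref{l:harm} gives $B(p,x_jq)=B(x_jp,q)=0$.
Hence $B(p,\mathcal H_n)=0$, and $p=0$ by \eqref{e:band} and \eqref{e:dual}.
The same two facts force $B(1,1)\neq0$, so that $c_k=2^\lambda\Gamma(\lambda+1)B(1,1)\neq0$.

Write $E_k=\sum_nE^{(n)}$, where $E^{(n)}$ is homogeneous of degree $n$ in each variable.
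Applying $\sum_jx_jT_j$ in $x$, we find
$$
 nE^{(n)}(x,y)+\sum_{\alpha\in R_+}k(\alpha)\bigl(E^{(n)}(x,y)-E^{(n)}(\sigma_\alpha x,y)\bigr)
 =\ip xyE^{(n-1)}(x,y).
$$
Let $M_n$ be the maximum of $|E^{(n)}|$ over unit vectors $x\in V$ and $y\in V_\C$.
Then $nM_n\leq2M_{n-1}$ as soon as $n>4\sum_{\alpha\in R_+}|k(\alpha)|$.
This proves \eqref{e:growth}, with $C$ locally bounded on the regular set.

For $k\geq0$, \eqref{e:hecke} is Dunkl's Gaussian integral formula; see \cite{D92} and \cite[Section~2]{Ro}.
The bound \eqref{e:growth} allows continuation in $k$. Finally, \eqref{e:hecke2} follows by dilation.
\end{proof}

\subsection{Two Hilbert space lemmas}

The first lemma shows that one half of \eqref{e:riesz} implies the other.

\begin{lemma}\label{l:dual}
Let an inner product space be the algebraic direct sum of subspaces $\mathcal A_i$.
Let $B$ be a bilinear form with $\|f\|=\sup_{\|g\|\leq1}|B(f,g)|$ and
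$B(\mathcal A_i,\mathcal A_j)=0$ for $i\neq j$.
If the components of every $f$ satisfy $\sum_i\|f_i\|^2\leq C\|f\|^2$, then also
$\|f\|^2\leq C\sum_i\|f_i\|^2$.
\end{lemma}

\begin{proof}
We have $|B(f,g)|\leq\sum_i\|f_i\|\|g_i\|\leq C^{1/2}(\sum_i\|f_i\|^2)^{1/2}\|g\|$.
\end{proof}

The second is an elementary inequality of Ingham type \cite{I} with complex frequencies.

\begin{lemma}\label{l:ing}
Let $P$ be a lattice of full rank in $\R^d$, and let $Z\subset\C^d$ be a finite union of cosets of $P$.
There are $\rho,C>0$ such that every finite sum $F(\xi)=\sum_{\zeta\in Z}e^{i\ip\zeta\xi}a_\zeta$
with coefficients in a Hilbert space satisfies
$$
 \sum_\zeta\|a_\zeta\|^2\leq C\sup_{\xi\in\R^d,\ |\xi|\leq\rho}\|F(\xi)\|^2 .
$$
\end{lemma}

\begin{proof}
Let $z_1+P,\ldots,z_r+P$ be the distinct cosets, and split $F=\sum_jF_j$ accordingly.
Put $P^*=\{\eta\in\R^d:\ip P\eta\subset2\pi\Z\}$. Then
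$$
 F(\xi+\eta)=\sum_{j=1}^re^{i\ip{z_j}\eta}F_j(\xi),\qquad\eta\in P^* .
$$
The homomorphisms $\eta\mapsto e^{i\ip{z_j}\eta}$ from $P^*$ to $\C\setminus\{0\}$ are distinct,
hence linearly independent. So there are $\eta_1,\ldots,\eta_r\in P^*$ for which each $F_j(\xi)$
is a fixed linear combination of the values $F(\xi+\eta_l)$.
Now apply Parseval's identity to the $P^*$-periodic function $e^{-i\ip{z_j}\xi}F_j(\xi)$
on a bounded fundamental domain.
\end{proof}

\section{Gegenbauer expansions and fixed directions}\label{sec:3}

Our aim here is to pass from $V$ to $V\oplus\R$ in \eqref{e:riesz}.
Each degree $\ell$ on the smaller sphere produces Gegenbauer polynomials of a different order,
so the one-dimensional estimate must be uniform in the real part of the order.

\subsection{Gegenbauer polynomials of complex order}

For $\Re\nu>-1/2$, let $Z_n^\nu=(n+\nu)\Gamma(\nu)C_n^\nu$, where $C_n^\nu$ is the Gegenbauer
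polynomial and the value at $\nu=0$ is defined by continuity.
The leading coefficient of $Z_n^\nu$ is $2^n\Gamma(n+\nu+1)/n!$, which is nonzero.
The following formulas are in \cite[Chapter~18]{DLMF} for real parameters, and they extend
analytically in $\nu$. First,
\begin{equation}\label{e:gorth}
 \int_{-1}^1Z_n^\nu Z_m^\nu(1-t^2)^{\nu-1/2}\,dt=h_n^\nu\delta_{nm},\qquad
 h_n^\nu=\frac{\pi2^{1-2\nu}(n+\nu)\Gamma(n+2\nu)}{n!}\neq0 .
\end{equation}
Second, $\phi_n^\nu(\theta)=(\sin\theta)^\nu Z_n^\nu(\cos\theta)$ solves
\begin{equation}\label{e:gode}
 -\phi''+\frac{\nu(\nu-1)}{\sin^2\theta}\phi=(n+\nu)^2\phi,\qquad0<\theta<\pi .
\end{equation}
Third, if $\nu=a+i\tau$ with $a,\tau$ real and $n\geq1$, then
\begin{equation}\label{e:conn}
 Z_n^\nu=\sum_{0\leq j\leq n/2}b_j\frac{(n+\nu)\Gamma(n-j+\nu)}{\Gamma(n-j+a+1)}Z_{n-2j}^a,
 \qquad b_j=\frac{(i\tau)_j}{j!}.
\end{equation}

\begin{lemma}\label{l:geg}
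Let $\Re\nu_0>-1/2$. For all $\nu\in\{\nu_0,\nu_0+1,\nu_0+2,\ldots\}$ and all finite sums,
$$
 \Bigl\|\sum_nc_n\phi_n^\nu\Bigr\|_{L^2(0,\pi)}^2\simeq\sum_n|c_n|^2\|\phi_n^\nu\|_{L^2(0,\pi)}^2 ,
$$
with constants depending only on $\nu_0$.
\end{lemma}

\begin{proof}
Write $\nu=a+i\tau$. If $\tau=0$, the functions are orthogonal, so assume $\tau\neq0$.

Suppose first that $\nu\neq\nu_0$. Then $a>1/2$, and we may define
$$
 G_{nm}=\int_0^\pi\phi_n^\nu\overline{\phi_m^\nu}\,d\theta,\qquad
 M_{nm}=\frac{2a-1}{n+m+2a}\int_0^\pi\frac{\phi_n^\nu\overline{\phi_m^\nu}}{\sin^2\theta}\,d\theta .
$$
The matrix $M$ is positive semidefinite, because $(n+m+2a)^{-1}=\int_0^1r^nr^mr^{2a-1}\,dr$.
Apply Green's identity to \eqref{e:gode}. The boundary terms are $O((\sin\theta)^{2a-1})$ and vanish.
Since $\Im(\nu(\nu-1))=\tau(2a-1)$ and
$(n+\nu)^2-(m+\bar\nu)^2=(n-m+2i\tau)(n+m+2a)$, we obtain
$$
 G_{nm}=\frac{2i\tau}{n-m+2i\tau}M_{nm}=M_{nm}\int_0^{2\pi}e^{i(n-m)s}\varrho(s)\,\frac{ds}{2\pi},
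 \qquad\varrho(s)=\frac{4\pi\tau e^{-2\tau s}}{1-e^{-4\pi\tau}} .
$$
In particular, $M_{nn}=G_{nn}$, and
$$
 \Bigl\|\sum_nc_n\phi_n^\nu\Bigr\|^2
 =\int_0^{2\pi}\Bigl(\sum_{n,m}M_{nm}c_ne^{ins}\overline{c_me^{ims}}\Bigr)\varrho(s)\,\frac{ds}{2\pi}.
$$
The sum in parentheses is nonnegative and has mean value $\sum_n|c_n|^2G_{nn}$.
Also, $e^{-4\pi|\tau|}\leq\varrho\leq e^{4\pi|\tau|}$ on $[0,2\pi]$.
This proves the assertion, with constants independent of $a$.

It remains to treat the single value $\nu=\nu_0$.
As in classical transplantation arguments \cite{AW}, we split a matrix into a convolution part
and a remainder of Hardy type. For $n\geq1$ and $m=n-2j\geq0$, put
$$
 A_{mn}=b_j\frac{(n+\nu)\Gamma(n-j+\nu)}{\Gamma(n-j+a+1)}\Bigl(\frac{h_m^a}{h_n^a}\Bigr)^{1/2}.
$$
By \eqref{e:conn}, these are the coordinates of $Z_n^\nu/\sqrt{h_n^a}$ in the orthonormal basis
$Z_m^a/\sqrt{h_m^a}$ of $L^2((1-t^2)^{a-1/2}dt)$.
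Stirling's formula gives $|b_j|\leq C/(j+1)$ and shows that the middle factor is
$n^{i\tau}(1+O((j+1)/n))$.
The last factor is $1+O((j+1)/n)$ if $m\geq n/2$.
If $m<n/2$, it is $O(((m+1)/n)^a)$, and then $j>n/4$. Therefore
$$
 |A_{mn}-n^{i\tau}b_j|\leq\frac Cn\left(1+\Bigl(\frac{m+1}n\Bigr)^a\right).
$$
The right-hand side, restricted to $m\leq n$, is a bounded matrix on $\ell^2$ by Hardy's
inequality, since $a>-1/2$. The matrix $n^{i\tau}b_j$ is bounded as well, because
$\sum_jb_jz^{2j}=(1-z^2)^{-i\tau}$ is bounded in the unit disc.
We add the term $n=0$ and use $h_n^a\simeq|h_n^\nu|$ to get
\begin{equation}\label{e:bess}
 \Bigl\|\sum_nc_n\phi_n^\nu\Bigr\|^2\leq C\sum_n|c_n|^2|h_n^\nu| .
\end{equation}
Let $f=\sum_nc_n\phi_n^\nu$ and $g=\sum_n\overline{c_n}\,(|h_n^\nu|/h_n^\nu)\,\phi_n^\nu$.
By \eqref{e:gorth}, and by \eqref{e:bess} for $g$,
$$
 \sum_n|c_n|^2|h_n^\nu|=\int_0^\pi fg\,d\theta\leq C\|f\|\Bigl(\sum_n|c_n|^2|h_n^\nu|\Bigr)^{1/2}.
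$$
Thus the two sides of \eqref{e:bess} are comparable.
Taking a single term gives $\|\phi_n^\nu\|^2\simeq|h_n^\nu|$, and the lemma follows.
\end{proof}

By expansion in an orthonormal basis, Lemma~\ref{l:geg} also holds for coefficients $c_n$ in a Hilbert space.

\subsection{Adding a fixed direction}

\begin{proposition}\label{p:susp}
Let $k$ be admissible. If \eqref{e:riesz} holds for $(V,R,k)$, then it holds for $(V\oplus\R,R,k)$.
\end{proposition}

\begin{proof}
Write the points of the unit sphere $S'$ of $V\oplus\R$ as $(\omega\sin\theta,\cos\theta)$, with $\omega\in S$.
The new parameter is $\lambda'=\lambda+1/2$, so $\Re\lambda'>-1/2$.
The weighted measure on $S'$ is $|(\sin\theta)^{2\lambda'}w_k(\omega)|\,d\theta\,d\omega$,
and the spherical operator is
$$
 L'=-\partial_\theta^2-2\lambda'\cot\theta\,\partial_\theta+(\sin\theta)^{-2}L .
$$
By Lemma~\ref{l:harm}, every polynomial on $S'$ is a finite sum
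$$
 f=\sum_{\ell,m\geq0}Y_{\ell,m}(\omega)(\sin\theta)^\ell Z_m^{\ell+\lambda'}(\cos\theta),
 \qquad Y_{\ell,m}\in\mathcal H_\ell .
$$
The term with index $(\ell,m)$ is the restriction of a homogeneous polynomial of degree $n=\ell+m$.
By \eqref{e:eig} and \eqref{e:gode}, $L'$ multiplies it by $n(n+2\lambda')$, so this polynomial is harmonic.
Hence $f_n$ is the sum of the terms with $\ell+m=n$.

Apply \eqref{e:riesz} on $S$ for each $\theta$, and then Lemma~\ref{l:geg} with $\nu_0=\lambda'$. This gives
$$
 \|f\|_{S'}^2\simeq\sum_\ell\int_0^\pi\Bigl\|\sum_m\phi_m^{\ell+\lambda'}(\theta)Y_{\ell,m}\Bigr\|_S^2\,d\theta
 \simeq\sum_{\ell,m}\|\phi_m^{\ell+\lambda'}\|_{L^2(0,\pi)}^2\|Y_{\ell,m}\|_S^2 .
$$
The same equivalence applies to each $f_n$. Summation over $n$ proves the proposition.
\end{proof}

\section{The wave equation on the sphere}\label{sec:4}

We now carry out the step that raises the rank. We begin with a consequence of \eqref{e:riesz},
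which will be applied to the root systems of smaller rank.

\subsection{Sobolev norms and commutators}\label{s:sob}

Assume in this subsection that \eqref{e:riesz} holds for $(V,R,k)$.
Then $f\mapsto(f_\ell)$ extends to an isomorphism of $L^2(S,|w_k|\,d\omega)$ onto the Hilbert
sum of the spaces $\mathcal H_\ell$. Define
$$
 \Lambda f=\sum_\ell\ell f_\ell,\qquad\|f\|_{H^s}^2=\sum_\ell(1+\ell)^{2s}\|f_\ell\|_S^2,\qquad s=0,1,2 .
$$
The norm of $H^0$ is equivalent to $\|\cdot\|_S$, and $\Lambda$ is self-adjoint in $H^0$.
Being weighted $\ell^2$ sums, these spaces satisfy $H^1=[H^0,H^2]_{1/2}$ in complex interpolation.
Polynomials are dense in $C^2(S)$, so \eqref{e:eig} implies $C^\infty(S)\subset H^2$ and
\begin{equation}\label{e:graph}
 Lf=\Lambda(\Lambda+2\lambda)f,\qquad\|f\|_{H^2}\simeq\|Lf\|_S+\|f\|_S,\qquad f\in C^\infty(S).
\end{equation}

\begin{lemma}\label{l:mult}
For each $\psi\in C^\infty(S)$ and all $f\in C^\infty(S)$,
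$$
 \|L(\psi f)-\psi Lf\|_{H^0}\leq C_\psi\|f\|_{H^1},\qquad\|\psi f\|_{H^2}\leq C_\psi\|f\|_{H^2}.
$$
\end{lemma}

\begin{proof}
For a bounded function $\psi$, let $A_\psi(t)=e^{it\Lambda}\psi e^{-it\Lambda}$.
Its norm on $H^0$ is at most $C\|\psi\|_\infty$.
By \eqref{e:band}, $A_{x_j}(t)=e^{it}X_j^++e^{-it}X_j^-$, where $X_j^\pm$ do not depend on $t$.
Evaluation at $t=0$ and $t=\pi/2$ shows that $X_j^\pm$ are bounded.

For $\eta\in V$, put $K(t)=i\sum_j\eta_jA_{x_j}(t)$.
Then $e^{sK(t)}=A_\psi(t)$ with $\psi(x)=e^{is\ip\eta x}$, so these operators are bounded
uniformly in $\eta$ and in real $s,t$. The formula
$$
 \frac d{dt}e^{K(t)}=\int_0^1e^{sK(t)}K'(t)e^{(1-s)K(t)}\,ds
$$
shows that $e^{K(t)}$ is of class $C^2$ in operator norm, and that its first two derivatives are $O(1+|\eta|^2)$.
Extend a given $\psi\in C^\infty(S)$ to a function in $C_c^\infty(V)$.
By Fourier inversion, $A_\psi$ is of class $C^2$ in operator norm.

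Differentiating $e^{it\Lambda}(\psi f)=A_\psi(t)e^{it\Lambda}f$ at $t=0$, we obtain
$$
 \Lambda(\psi f)=\psi\Lambda f-iA_\psi'(0)f,\qquad
 \Lambda^2(\psi f)=\psi\Lambda^2f-2iA_\psi'(0)\Lambda f-A_\psi''(0)f .
$$
Both estimates now follow from \eqref{e:graph}.
\end{proof}

\subsection{Localization}\label{s:loc}

Assume now that $N\geq2$, that $R$ spans $V$, and that $k$ is admissible.
Assume also that Theorem~\ref{t:sphere} is known for all root systems in $V$ of rank less than $N$.

For $p\in S$, the root system $R_p=\{\alpha\in R:\ip\alpha p=0\}$ has rank less than $N$.
The restriction of $k$ to $R_p$ is admissible. Indeed, the modulus of its weight is comparable
to $|w_k|$ near $p$, is invariant under translation by $p$, and is homogeneous.

By compactness, we can choose finitely many points $p_i\in S$, open caps $U_i$ centered at $p_i$,
and real functions $\chi_i\in C_c^\infty(U_i)$ with three properties.
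The closure of $U_i$ meets no hyperplane $\alpha^\perp$ with $\alpha\notin R_i:=R_{p_i}$.
Each $\chi_i$ depends only on $\ip x{p_i}$. Finally, $\sum_i\chi_i^2>0$ on $S$.

Let $G_i$, $\lambda_i$, $L_i$, $\Lambda_i$ and $H_i^s$ be the objects attached to $(V,R_i,k|_{R_i})$.
They are defined on the whole sphere, and Section~\ref{s:sob} applies to them. Put
$$
 g_i(x)=\prod_{\alpha\in R_+\setminus R_i}|\ip\alpha x|^{k(\alpha)},\qquad J_iu=g_i\chi_iu .
$$
The function $g_i$ is smooth and nonzero near $\overline{U_i}$.
The cap $U_i$ and the functions $\chi_i$ and $g_i$ are $G_i$-invariant.
Since $w_k$ is $g_i^2$ times the weight of $R_i$,
\begin{equation}\label{e:iso}
 \|g_iv\|_{H_i^0}\simeq\|v\|_S\quad\text{if }v=0\text{ off }U_i,\qquad
 \sum_i\|J_iu\|_{H_i^0}^2\simeq\|u\|_S^2 .
\end{equation}

\begin{lemma}\label{l:loc}
For each $i$ and all $u\in C^\infty(S)$,
$$
 \|L_iJ_iu-J_iLu\|_{H_i^0}\leq C\sum_j\|J_ju\|_{H_j^1}.
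$$
\end{lemma}

\begin{proof}
Because $g_i$ is $G_i$-invariant, we have
$L_i(g_iu)=g_iL_iu-2\ip{\nabla g_i}{\nabla u}+(L_ig_i)u$ on $U_i$.
The middle term supplies exactly the first-order terms of $g_iLu$ that belong to the roots outside $R_i$.
Hence, on $U_i$,
\begin{equation}\label{e:gauge}
 L_i(g_iu)-g_iLu=(L_ig_i)u
 -2g_i\sum_{\alpha\in R_+\setminus R_i}k(\alpha)\frac{u-u\circ\sigma_\alpha}{\ip\alpha x^2}.
\end{equation}
The coefficients on the right are bounded on $U_i$, and reflections preserve $\|\cdot\|_S$.
So the right-hand side, extended by zero, has $H_i^0$ norm at most $C\|u\|_S$.

We next compare the Sobolev norms of two models. Let $v\in C_c^\infty(U_i)$.
Outside $U_i$ we have $L_i(g_iv)=0$ and
$$
 Lv(x)=-2\sum_{\alpha\in R_+\setminus R_i}k(\alpha)\frac{v(\sigma_\alpha x)}{\ip\alpha x^2}.
$$
If a term of this sum is nonzero, then $\sigma_\alpha x\in U_i$, so its denominator is bounded away from zero.
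Together with \eqref{e:gauge}, \eqref{e:iso} and \eqref{e:graph} for $L_i$, this yields
\begin{equation}\label{e:H2}
 \|g_iv\|_{H_i^2}\simeq\|Lv\|_S+\|v\|_S,\qquad v\in C_c^\infty(U_i).
\end{equation}
Fix $\psi\in C_c^\infty(U_i\cap U_j)$. For smooth $f$, apply \eqref{e:H2} to $v=\psi g_j^{-1}f$,
once with the index $i$ and once with $j$. By Lemma~\ref{l:mult},
$$
 \|\psi g_ig_j^{-1}f\|_{H_i^2}\simeq\|\psi f\|_{H_j^2}\leq C\|f\|_{H_j^2}.
$$
Multiplication by $\psi g_ig_j^{-1}$ is also bounded from $H_j^0$ to $H_i^0$, by \eqref{e:iso}.
By interpolation it is bounded from $H_j^1$ to $H_i^1$.

Choose $\widetilde\chi_i\in C_c^\infty(U_i)$ equal to one on a $G_i$-invariant neighborhood of
the support of $\chi_i$, and set $h=g_i\widetilde\chi_iu$. With
$\psi_j=\widetilde\chi_i\chi_j/\sum_l\chi_l^2$, we have $h=\sum_j\psi_jg_ig_j^{-1}J_ju$. Consequently,
$$
 \|h\|_{H_i^1}\leq C\sum_j\|J_ju\|_{H_j^1}.
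$$
Since $J_iu=\chi_ih$ and $L_ih=L_i(g_iu)$ on the support of $\chi_i$,
$$
 L_iJ_iu-J_iLu=\bigl(L_i(\chi_ih)-\chi_iL_ih\bigr)+\chi_i\bigl(L_i(g_iu)-g_iLu\bigr).
$$
Lemma~\ref{l:mult} bounds the first term by $C\|h\|_{H_i^1}$, and \eqref{e:gauge} bounds the
second by $C\|u\|_S$. In view of \eqref{e:iso}, this proves the lemma.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{p:glue}
Under the assumptions of Section~\ref{s:loc}, \eqref{e:riesz} holds for $(V,R,k)$.
\end{proposition}

\begin{proof}
For a polynomial $f$ on $S$, let
$$
 u(t)=\sum_\ell\frac{\sin((\ell+\lambda)t)}{\ell+\lambda}f_\ell ,
$$
where the quotient is read as $t$ if $\ell+\lambda=0$. By \eqref{e:eig},
$$
 u''+(L+\lambda^2)u=0,\qquad u(0)=0,\qquad u'(0)=f .
$$
Each $v_i(t)=J_iu(t)$ is a smooth curve in a finite-dimensional subspace of $C^\infty(S)$.
Using $L_i=\Lambda_i(\Lambda_i+2\lambda_i)$, we find $v_i''+(1+\Lambda_i)^2v_i=F_i$, where
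$$
 F_i=(L_iJ_i-J_iL)u+\bigl(1-\lambda^2+2(1-\lambda_i)\Lambda_i\bigr)v_i .
$$
By Lemma~\ref{l:loc}, $\|F_i\|_{H_i^0}\leq C\sum_j\|v_j\|_{H_j^1}$. Define
$$
 \mathcal E(t)=\sum_i\Bigl(\|v_i'(t)\|_{H_i^0}^2+\|v_i(t)\|_{H_i^1}^2\Bigr).
$$
Each $\Lambda_i$ is self-adjoint in its own space $H_i^0$, so
$$
 |\mathcal E'(t)|=\Bigl|2\Re\sum_i(F_i,v_i')_{H_i^0}\Bigr|\leq C\mathcal E(t).
$$
By \eqref{e:iso}, $\mathcal E(0)\simeq\|f\|_S^2$ and $\|u'(t)\|_S^2\leq C\mathcal E(t)$.
Gronwall's inequality now proves \eqref{e:wave}.

The even and odd parts of $f$ are orthogonal for $\|\cdot\|_S$, so we may assume that $f$ is even or odd.
Expand $u'(t)$ in the exponentials $e^{\pm i(\ell+\lambda)t}$.
If $\ell$ and $m$ have the same parity, then by \eqref{e:lambda} the equality
$\ell+\lambda=-(m+\lambda)$ forces $\ell=m=\lambda=0$.
Thus, for each $\ell$ of the parity of $f$, the coefficient of $e^{i(\ell+\lambda)t}$ is $f_\ell/2$ or $f_\ell$.
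Apply Lemma~\ref{l:ing} with $Z=(\lambda+\Z)\cup(-\lambda+\Z)$. Together with \eqref{e:wave}, it gives
$\sum_\ell\|f_\ell\|_S^2\leq C\|f\|_S^2$.
The opposite inequality follows from Lemma~\ref{l:dual}, \eqref{e:dual} and \eqref{e:band}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
If $N=1$, the sphere has two points and $f=f_0+f_1$ is the orthogonal decomposition into even and odd parts.
Repeated use of Proposition~\ref{p:susp} then settles ranks zero and one in every dimension.
Let $r\geq2$, and suppose that the theorem holds for all ranks below $r$ in every dimension.
If $R$ has rank $r$, admissibility on $V$ is equivalent to admissibility on the span of $R$.
Proposition~\ref{p:glue} proves \eqref{e:riesz} on this span, and Proposition~\ref{p:susp} extends it to $V$.
\end{proof}

\section{The Plancherel estimate and similarity}\label{sec:5}

With Theorem~\ref{t:sphere} available, the radial variable can be handled by the Mellin
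transform, as for the Hankel transform \cite{BDG,DR}.
We shall use the standard fact that polynomials are dense in $L^2$ of any measure on $V$ that integrates $e^{|x|}$.
In particular, $\mathcal D$ is dense in $L^2((1+|q|^2)|w_k|\,dx)$ for every polynomial $q$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:harm}, $\mathcal D$ is spanned by the derivatives in $s$ of the functions
$Ye^{-s|x|^2/2}$, where $Y\in\mathcal H_\ell$.
Differentiation of \eqref{e:hecke2} shows that $\F_k$ maps $\mathcal D$ into itself and that
$\F_k^2f(x)=f(-x)$ on $\mathcal D$.

For $f\in\mathcal D$ and $t\in\R$, define a polynomial on $S$ by
$$
 \mathcal Mf(t)(\omega)=\int_0^\infty r^{\lambda+it}f(r\omega)\,dr .
$$
The classical Plancherel theorem in the variable $\log r$ gives
\begin{equation}\label{e:mellin}
 \int_\R\|\mathcal Mf(t)\|_S^2\,dt=2\pi\|f\|_V^2 .
\end{equation}
Put $z_\ell=\ell+\lambda+1$. For $f=Ye^{-s|x|^2/2}$ with $Y\in\mathcal H_\ell$, we have
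$$
 \mathcal Mf(t)=\frac12\Bigl(\frac2s\Bigr)^{(z_\ell+it)/2}\Gamma\Bigl(\frac{z_\ell+it}2\Bigr)Y .
$$
Comparison with \eqref{e:hecke2}, followed by differentiation in $s$, yields for all $f\in\mathcal D$
\begin{equation}\label{e:mult}
 \bigl(\mathcal M\F_kf(t)\bigr)_\ell=m_\ell(t)\bigl(\mathcal Mf(-t)\bigr)_\ell,\qquad
 m_\ell(t)=(-i)^\ell2^{it}\frac{\Gamma((z_\ell+it)/2)}{\Gamma((z_\ell-it)/2)} .
\end{equation}
Write $b=\Re z_\ell/2$ and $\tau=\Im\gamma$. Then $b\geq b_0:=(\Re\lambda+1)/2>0$, and
\begin{equation}\label{e:gamma}
 |m_\ell(t)|=\frac{|\Gamma(b+i(t+\tau)/2)|}{|\Gamma(b+i(t-\tau)/2)|},\qquad
 \frac d{dy}\log|\Gamma(b+iy)|=-\sum_{n\geq0}\frac y{(b+n)^2+y^2}.
\end{equation}
The first term of the series has modulus at most $1/(2b_0)$.
Comparison with an integral bounds the remaining sum by $\pi/2$.
Hence $m_\ell(t)$ is bounded uniformly in $\ell$ and $t$.
Using Theorem~\ref{t:sphere} twice, we obtain
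$$
 2\pi\|\F_kf\|_V^2\leq C\int_\R\sum_\ell\bigl\|\bigl(\mathcal Mf(-t)\bigr)_\ell\bigr\|_S^2\,dt
 \leq C\|f\|_V^2,\qquad f\in\mathcal D .
$$
Thus $\F_k|_{\mathcal D}$ has a bounded extension whose square is the reflection $f(x)\mapsto f(-x)$.
The extension is therefore an isomorphism and satisfies \eqref{e:pl}.

To identify the extension with the integral, let $f\in L^2(|w_k|\,dx)$ have compact support.
Choose polynomials $p_n$ such that $f_n=p_ne^{-|x|^2}$ satisfies $\|e^{|x|^2/2}(f_n-f)\|_V\to0$.
By \eqref{e:growth} and the Cauchy--Schwarz inequality, $\F_kf_n$ converges pointwise to the
integral \eqref{e:F} for $f$. It also converges in norm to the value of the extension at $f$, so the two agree.

Finally, the radial elements of $\mathcal D$ are dense among the radial functions in $L^2(|w_k|\,dx)$.
On this subspace, \eqref{e:mellin} and \eqref{e:mult} show that $\F_k$ has norm $\sup_t|m_0(t)|$.
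The series in \eqref{e:gamma} tends to $\pm\pi/2$ as $y\to\pm\infty$, so
$|m_0(t)|\to e^{\mp\pi\tau/2}$ as $t\to\pm\infty$. This proves \eqref{e:norm}.
The case of equality is Proposition~\ref{p:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sim}]
For $f\in\mathcal D$, the integral \eqref{e:F} converges locally uniformly for $y\in V_\C$.
We may differentiate under it, and the symmetry of the kernel gives
$T_\xi\F_kf=\F_k(-i\ip\xi\cdot f)$. Combining this with the formula for $\F_k^2$, we obtain
\begin{equation}\label{e:inter}
 \F_kT_\xi f=i\ip\xi\cdot\F_kf .
\end{equation}
Since $\F_k\mathcal D=\mathcal D$ is a core for multiplication by $q$, the first assertion follows.
For $q(y)=|y|^2$ it gives $e^{it\Delta_k}=\F_k^{-1}e^{-it|y|^2}\F_k$.
If $\Re k\geq0$, then $|E_k(x,-iy)|\leq|G|^{1/2}$ for $x,y\in V$ by \cite{dJ}.
So $\F_k$ is bounded from $L^1$ to $L^\infty$, and the Riesz--Thorin theorem gives the last assertion.
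\end{proof}

\section{Heckman--Opdam polynomials}\label{sec:6}

In this section $\Sigma$ and $k$ are as in Theorem~\ref{t:torus}.
We repeat the energy argument with first-order operators, and Theorem~\ref{t:main} now supplies the local norms.

\subsection{Cherednik operators}

On $\T$, the Cherednik operators \cite{Ch} are
$$
 D_\xi f=-i\partial_\xi f+\sum_{\alpha\in\Sigma_+}k(\alpha)\ip\alpha\xi
 \left(\frac{f-f\circ\sigma_\alpha}{1-e^{-i\ip\alpha x}}-\frac f2\right).
$$
We recall the following facts from \cite[Section~2]{O95}.
The operators $D_\xi$ commute. They are triangular on the exponentials $e^{i\ip\mu x}$, $\mu\in P$,
for a partial order in which each weight has finitely many predecessors.
The diagonal entries are $\ip{\widetilde\mu}\xi$, where
$$
 \widetilde\mu=\mu+\frac12\sum_{\alpha\in\Sigma_+}k(\alpha)\,\varepsilon(\ip\mu\alpha)\,\alpha,\qquad
 \varepsilon(t)=\begin{cases}1,&t>0,\\-1,&t\leq0.\end{cases}
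$$
As $\varepsilon$ is nondecreasing and $\Re k\geq0$, we have
$\Re\ip{\widetilde\mu-\widetilde\nu}{\mu-\nu}\geq|\mu-\nu|^2$.
The vectors $\widetilde\mu$ are therefore distinct.
Hence there are unique trigonometric polynomials $\Phi_\mu$, equal to $e^{i\ip\mu x}$ plus lower terms, with
$D_\xi\Phi_\mu=\ip{\widetilde\mu}\xi\Phi_\mu$ for all $\xi$.
They form a basis of the trigonometric polynomials.
Their coefficients are rational functions of $k$ without poles in $\Re k\geq0$.

For real $k\geq0$, the coefficients are real and the $\Phi_\mu$ are orthogonal in $L^2(\delta_k\,dx)$.
Analytic continuation gives, for $\Re k\geq0$,
\begin{equation}\label{e:torth}
 \int_\T\Phi_\mu(x)\Phi_\nu(-x)\delta_k(x)\,dx=0,\qquad\mu\neq\nu .
\end{equation}

\subsection{The Riesz basis property}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
For $p\in\T$, let $\Sigma_p=\{\alpha\in\Sigma:\ip\alpha p\in2\pi\Z\}$.
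This is a root system, and $\sigma_\alpha(p+y)=p+\sigma_\alpha y$ in $\T$ for $\alpha\in\Sigma_p$.
Rescaling its roots leaves its Dunkl operators unchanged and multiplies its weight by a constant.

Choose finitely many points $p_j$ and real radial functions $\chi_j\in C_c^\infty(V)$ whose
translates by the $p_j$ have no common zero on $\T$.
We take the support of $\chi_j$ so small that it embeds in $\T$ and that the following holds on it.
The function $(1-e^{-i\ip\alpha{p_j+y}})^{-1}$ is bounded for $\alpha\notin\Sigma_{p_j}$, and it
differs from $(i\ip\alpha y)^{-1}$ by a bounded function for $\alpha\in\Sigma_{p_j}$.
Let $T_\xi^j$, $\F^j$ and $\|\cdot\|_j$ be the Dunkl operator, the transform and the weighted
norm on $V$ attached to $\Sigma_{p_j}$. Put $J_ju(y)=\chi_j(y)u(p_j+y)$.

On the support of $\chi_j$, the function $|\delta_k(p_j+y)|$ is comparable to the modulus of the weight of $\Sigma_{p_j}$.
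Thus Theorem~\ref{t:main} gives
\begin{equation}\label{e:tnorm}
 \sum_j\|\F^jJ_ju\|_j^2\simeq\|u\|_\T^2 .
\end{equation}
Since $\chi_j$ is radial, $T_\xi^j(\chi_jv)=\chi_jT_\xi^jv+(\partial_\xi\chi_j)v$.
It follows that $J_j(iD_\xi u)-T_\xi^jJ_ju$ is a sum of the functions $u(p_j+y)$ and
$u(\sigma_\alpha(p_j+y))$, with coefficients that are $O(|\xi|)$ and vanish off the support of $\chi_j$. Hence
\begin{equation}\label{e:tcomm}
 \|J_j(iD_\xi u)-T_\xi^jJ_ju\|_j\leq C|\xi|\,\|u\|_\T,\qquad u\in C^\infty(\T).
\end{equation}

For a finite sum $f=\sum_\mu a_\mu\Phi_\mu$, define
$F(\xi)=\sum_\mu e^{i\ip{\widetilde\mu}\xi}a_\mu\Phi_\mu$.
Fix $\xi\in V$. The curve $u(t)=F(t\xi)$ solves $u'=iD_\xi u$. Put
$$
 \mathcal E(t)=\sum_j\|\F^jJ_ju(t)\|_j^2 .
$$
For $\Re k\geq0$, the relation \eqref{e:inter} holds on the Schwartz space \cite{dJ}.
It turns $T_\xi^j$ into multiplication by a purely imaginary function, which contributes nothing to $\mathcal E'$.
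By \eqref{e:tcomm}, Theorem~\ref{t:main} and \eqref{e:tnorm}, we get $|\mathcal E'|\leq C|\xi|\mathcal E$. Therefore
$$
 \|F(\xi)\|_\T\leq Ce^{C|\xi|}\|f\|_\T .
$$
The distinct vectors $\widetilde\mu$ lie in finitely many cosets of $P$.
Lemma~\ref{l:ing} gives $\sum_\mu|a_\mu|^2\|\Phi_\mu\|_\T^2\leq C\|f\|_\T^2$.
For the opposite inequality, apply Lemma~\ref{l:dual} to the bilinear form in \eqref{e:torth}.
Its hypothesis on the norm holds because $\delta_k$ is even and trigonometric polynomials are dense.
This density also shows that the system is complete.
\end{proof}

\appendix
\section{A direct estimate and the exact norm}\label{sec:a}

Under the hypotheses below, the imaginary part of the potential in \eqref{e:cm} has a sign.
This gives a second proof of the upper bound in \eqref{e:pl} in that range, with the best constant.

\begin{proposition}\label{p:exact}
Let $k=\kappa+i\tau$, where $\kappa\geq1/2$ and the real function $\tau$ does not change sign on $R$.
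Then $\|\F_k\|=e^{\pi|\Im\gamma|/2}$.
\end{proposition}

\begin{proof}
Complex conjugation reduces the problem to $\tau\geq0$.
Let $(\cdot,\cdot)$ be the inner product of $L^2(w_\kappa\,dx)$. We claim that
\begin{equation}\label{e:diss}
 \Im(\Delta_kf,f)\leq0,\qquad f\in\mathcal D .
\end{equation}
By continuity in $\kappa$, we may assume $\kappa>1/2$.
Put $X(x)=\sum_{\alpha\in R_+}\tau(\alpha)\alpha/\ip\alpha x$.
Since $\Delta_\kappa$ is symmetric, \eqref{e:lap} gives
$$
 \Im(\Delta_kf,f)=\int_V\ip X{\nabla|f|^2}w_\kappa\,dx
 -\sum_{\alpha\in R_+}\tau(\alpha)\int_V\frac{|f-f\circ\sigma_\alpha|^2}{\ip\alpha x^2}w_\kappa\,dx .
$$
We use Dunkl's identity
$$
 \sum_{\substack{\alpha,\beta\in R_+\\\alpha\neq\beta}}
 \frac{\tau(\alpha)\kappa(\beta)\ip\alpha\beta}{\ip\alpha x\ip\beta x}=0 .
$$
It holds because the sum is $G$-invariant, so that its product with $\prod_{\alpha\in R_+}\ip\alpha x$
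is an alternating polynomial of degree less than $|R_+|$. It follows that
$$
 \operatorname{div}(w_\kappa X)
 =w_\kappa\sum_{\alpha\in R_+}\frac{\tau(\alpha)(4\kappa(\alpha)-2)}{\ip\alpha x^2}\geq0 .
$$
The field $w_\kappa X$ belongs to $W^{1,1}_{\mathrm{loc}}$ because $\kappa>1/2$.
Integration by parts proves \eqref{e:diss}.

Let $H=(-\Delta_k+|x|^2)/2$. For $p\in\mathcal P_n$, put $h_p=e^{-|x|^2/2}e^{-\Delta_k/4}p$.
These functions span a dense subspace. For every polynomial $q$,
$$
 H\bigl(e^{-|x|^2/2}q\bigr)=e^{-|x|^2/2}\bigl(-\tfrac12\Delta_k+\ip x\nabla+\lambda+1\bigr)q .
$$
Since $\Delta_k$ lowers degrees by two, this identity and \eqref{e:hecke} give
$$
 Hh_p=(n+\lambda+1)h_p,\qquad\F_kh_p=(-i)^nh_p .
$$
For $f$ in the span of the $h_p$, let $u(t)=e^{itH}f$. By \eqref{e:diss},
$\frac d{dt}\|u\|_V^2=\Im(\Delta_ku,u)\leq0$. Moreover,
$$
 u(\pi/2)(x)=e^{i\pi(\lambda+1)/2}\F_kf(-x).
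$$
Hence $\|\F_kf\|_V\leq e^{\pi\Im\gamma/2}\|f\|_V$. The reverse bound for the norm is \eqref{e:norm}.
\end{proof}

\begin{remark}
The threshold $1/2$ cannot be lowered in general.
Let $N=1$, $R\neq\emptyset$, $-1/2<\kappa<1/2$ and $\tau\neq0$.
For $\ell=0$ we then have $b<1/2$ in \eqref{e:gamma}.
By Stirling's formula, the series there equals $\pi/2+(1/2-b)/y+O(y^{-2})$ as $y\to\infty$.
Consequently, $\|\F_k\|\geq\sup_t|m_0(t)|>e^{\pi|\tau|/2}$.
\end{remark}

\end{document}
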